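\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\RE{\mathbb{R}}
\def\CO{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\>{\rangle}
\def\<{\langle}
\def\ol{\overline}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Hudson's theorem for mixed states of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudson's theorem states that a density matrix of rank one with non-negative Wigner function is Gaussian. We extend it to every finite rank. We prove that a Wigner-positive state (WPS) of rank $r$, on any number of modes, is a mixture of at most $r$ WPS, each of which is mapped by a Gaussian unitary to the vacuum on all but at most $3(r^2-1)$ modes. No assumption of regularity or finite energy is made. In particular, the description of the extreme WPS of a given rank reduces to a bounded number of modes. For states with finite Fock support we show that no mixture is needed and that $r-1$ modes suffice, which is optimal. Finally, we determine how much of the Gaussian decay of pure WPS survives at finite rank. Every WPS of finite rank has exponentially decaying tails, and a one-mode example of rank at most three shows that no faster type of decay holds in general.
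\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum state is called Wigner-positive when its Wigner function is a probability density on phase space. Wigner-positive states (WPS) mark the limit of a classical description of bosonic systems, and underlie classical simulation algorithms \cite{Mari}. Hudson \cite{Hudson} proved for one mode, and Soto and Claverie \cite{Soto} for several modes, that the pure WPS are the pure Gaussian states.

No comparable statement has been available for mixed states. Positivity criteria and examples were obtained in \cite{Bondia,Werner}, and the approach through the Narcowich--Wigner spectrum has recently been developed further in \cite{Frigerio}. Mandilara, Karpov and Cerf \cite{Mandilara} bounded the non-Gaussianity of a WPS in terms of purity. That mixed WPS can behave unlike Gaussian states is illustrated by the recent counterexamples to the Wigner entropy conjecture \cite{He,Entropy}.

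Our starting point is the work of Cerf, Chabaud, Davis, Dias, Prata and Van Herstraeten \cite{Cerf}. They show, for one mode, that the extreme WPS generate all WPS, and that the WPS supported on a finite-dimensional subspace form a face. Large families of extreme points of finite rank are constructed in their companion paper \cite{Extreme}. These constructions start from states with finite Fock support. They leave open what Wigner positivity forces on an arbitrary state of finite rank, which is the question that Hudson answered for rank one.

\subsection{Overview}

A pure Gaussian state has two striking features. In suitable canonical coordinates all its modes are in the vacuum, and it decays very fast in phase space. We ask what remains of each of them.

\begin{problem}[Geometric structure]\label{prob:geometry}
Does Wigner positivity force a state of rank $r$ to be built from states that are Gaussian outside a number of modes depending only on $r$?
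\end{problem}

\begin{problem}[Decay]\label{prob:decay}
Does Wigner positivity force a state of finite rank to decay in phase space? If so, how fast?
\end{problem}

We use the terminology of \cite{Mele}. A state $\rho$ on $n$ modes is \emph{$k$-compressible} if
$$
\rho=U\big(\sigma\otimes|0\>\<0|^{\otimes(n-k')}\big)U^\dagger
$$
for a Gaussian unitary $U$ and a state $\sigma$ on $k'\le k$ modes. Here $\rho$ is a WPS if and only if $\sigma$ is one. The $0$-compressible states are the pure Gaussian states. Our main result answers Problem~\ref{prob:geometry}.

\begin{theorem}[Hudson's theorem for finite rank]\label{main}
A state $\rho$ of finite rank $r$ on $n$ modes is Wigner-positive if and only if
$$
\rho=\sum_{j=1}^s p_j\rho_j,\qquad p_j>0,\qquad r_1+\dots+r_s=r,
$$
where each $\rho_j$ is a $3(r_j^2-1)$-compressible WPS of rank $r_j$.
\end{theorem}

The bound does not depend on $n$, and the case $r=1$ is the theorem of Hudson, Soto and Claverie.

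In Hudson's proof, positivity shows that the Bargmann function of the state has no zeros, and Hadamard's theorem then shows that it is Gaussian. At rank $r$ the Bargmann function takes values in $\CO^r$. It still has no zeros, but this says little, as the example $(1,G)$ with arbitrary $G$ shows. We use instead a bound on the coherences of a WPS. It implies that certain matrix-valued functions are bounded on an analytic set of small codimension. A maximum principle on that set gives a direction along which the Bargmann function solves a linear differential equation. A second use of the same bound diagonalises this equation, and splits the state.

\subsection{Summary of results}

For a closed subspace $\H\subseteq L^2(\RE^n)$, let $\D_+(\H)$ be the convex set of WPS with range in $\H$, and write $\D_+=\D_+(L^2(\RE^n))$. If nonempty, $\D_+(\H)$ is a face of $\D_+$, because every component of a mixture supported on $\H$ is supported on $\H$. An \emph{extreme WPS} is an extreme point of $\D_+$.

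\medskip

\textbf{1. Geometry.}
\begin{itemize}
\item A WPS of rank $r$ on more than $3(r^2-1)$ modes splits into WPS that each have a vacuum mode (Theorem~\ref{split}). Theorem~\ref{main} follows by induction.
\smallskip
\item Every extreme WPS of rank $r$ is $3(r^2-1)$-compressible. Every WPS of rank $r$ has symplectic rank at most $3(r^2-1)$ (Corollary~\ref{extreme}).
\smallskip
\item Every WPS of rank $r$ with finite Fock support is $(r-1)$-compressible. For each $r\ge2$ there is an extreme one that is not $(r-2)$-compressible (Theorem~\ref{Fock}).
\end{itemize}

\medskip

\textbf{2. Decay.}
\begin{itemize}
\item The Wigner function of a WPS of finite rank has a finite exponential moment (Theorem~\ref{decay}).
\smallskip
\item There is a one-mode WPS of rank at most three with $W\rho(x,p)\ge c\,e^{-2x-p^2}$ for all large $x$ (Theorem~\ref{slow}). Together, these two results solve Problem~\ref{prob:decay}.
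\end{itemize}

\medskip

The optimal number of modes in Theorem~\ref{main} thus lies between $r-1$ and $3(r^2-1)$. We do not determine it, and we do not parametrise the WPS on the remaining modes.

\subsection{Notation}

Inner products are antilinear in the first argument. For $z,\zeta\in\CO^n$ we write $z\cdot\zeta=\sum_j z_j\zeta_j$. The Euclidean norm is $|\cdot|$ and the operator norm of a matrix is $\|\cdot\|$. For $w\in\CO^n$ we set $\partial_w=\sum_jw_j\,\partial/\partial z_j$. A Gaussian unitary is a product of a displacement and a metaplectic operator. The letters $c,C$ denote positive constants that may change from line to line. We set $\hbar=1$.

\section{Preliminaries}

\subsection{Wigner functions and Bargmann functions}

The standard facts used in this subsection can be found in \cite{Folland}. The Wigner function of $\psi\in L^2(\RE^n)$ is the bounded continuous function
$$
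W\psi(x,p)=\frac1{\pi^n}\int_{\RE^n}\psi(x+y)\ol{\psi(x-y)}\,e^{-2ip\cdot y}\,dy .
$$
Gaussian unitaries act on it by affine symplectic changes of variables. If $\psi=\sum_\alpha\psi_\alpha|\alpha\>$ in the Fock basis, its \emph{Bargmann function} is $G(z)=\sum_\alpha\psi_\alpha z^\alpha/\sqrt{\alpha!}$. It is entire, and $|G(z)|\le\|\psi\|_{L^2}\,e^{|z|^2/2}$. The annihilation and creation operators $a_j,a_j^\dagger$ act on it as $\partial/\partial z_j$ and $z_j$.

A state of rank $r$ can be written $\rho=\sum_{i=1}^r|\psi_i\>\<\psi_i|$ with linearly independent $\psi_i$, and then $W\rho=\sum_iW\psi_i$. We call
$$
F=(F_1,\dots,F_r):\CO^n\to\CO^r,
$$
where $F_i$ is the Bargmann function of $\psi_i$, a Bargmann function of $\rho$. Its values span $\CO^r$. Replacing $F$ by $VF$, with $V$ a unitary $r\times r$ matrix, does not change $\rho$.

Put $\zeta=\sqrt2(x+ip)$ and $\mu_i(\zeta)=e^{-|\zeta|^2/2}\,W\psi_i(x,p)$. The formula expressing the Husimi function as a Gaussian average of the Wigner function reads
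\begin{equation}\label{Laplace}
|F_i(z)|^2e^{|z|^2}=\int_{\CO^n}e^{2\re(z\cdot\zeta)}\mu_i(\zeta)\,d\zeta ,
\end{equation}
where $d\zeta$ is Lebesgue measure. The state $\rho$ is a WPS exactly when $\mu=\sum_i\mu_i\ge0$.

Part (B) of the next lemma is a coherent-state version of a midpoint inequality used by Gross in his proof of the discrete Hudson theorem \cite{Gross}.

\begin{lemma}\label{coherence}
Let $F$ be a Bargmann function of a WPS of finite rank. For all $z,z'\in\CO^n$:
\begin{enumerate}
\item[{\bf(A)}] $F(z)\ne0$.
\smallskip
\item[{\bf(B)}] $|\<F(z')|F(z)\>|\le e^{|z-z'|^2/4}\,\big|F\big(\tfrac{z+z'}2\big)\big|^2$.
\smallskip
\item[{\bf(C)}] $\big|F\big(\tfrac{z+z'}2\big)\big|^2\le e^{|z-z'|^2/4}\,|F(z)|\,|F(z')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sum Eq.~(\ref{Laplace}) over $i$. Since $\mu\ge0$ is not identically zero we get (A), and the Cauchy--Schwarz inequality in $L^2(\mu)$ gives (C). Next,
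$$
\<F(z')|F(z)\>\,e^{z\cdot\ol{z'}}=\int e^{z\cdot\zeta+\ol{z'\cdot\zeta}}\,\mu(\zeta)\,d\zeta ,
$$
because both sides are holomorphic in $z$, antiholomorphic in $z'$, and agree for $z=z'$. The modulus of the right-hand side is at most $|F(\frac{z+z'}2)|^2e^{|z+z'|^2/4}$, which gives (B).
\end{proof}

We shall need Hudson's argument in a single direction.

\begin{lemma}\label{direction}
Let $G\neq0$ be the Bargmann function of $\psi\in L^2(\RE^n)$, and let $w\in\CO^n\setminus\{0\}$.
\begin{enumerate}
\item[{\bf(A)}] If $G$ has no zeros on the lines $z+\CO w$, for all $z$ in a nonempty open set, then $\partial_wG=\eta G$ for a complex affine function $\eta$.
\smallskip
\item[{\bf(B)}] If $\partial_wG=\eta G$ with $\eta$ affine, then $\psi\in U\big(L^2(\RE^{n-1})\otimes|0\>\big)$ for a Gaussian unitary $U$ that depends only on $w$ and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(A)} We may assume $|w|=\|\psi\|_{L^2}=1$. Let $\eta=\partial_wG/G$. By Hadamard's theorem, $G$ is the exponential of a polynomial of degree at most two on each of the given lines. Hence $\partial_w^2\eta=0$ on an open set, and so on the connected set $\{G\ne0\}$. Whenever $G(z)\neq 0$ we therefore have
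$$
G(z+Tw)=G(z)\exp\big(T\eta(z)+\tfrac12T^2\partial_w\eta(z)\big),
$$
first for small $T$, and then for all $T\in\CO$. The Borel--Carath\'eodory inequality for the exponent on the disc $|T|\le R$ gives
\begin{equation}\label{BC}
R\,|\eta(z)|\le(|z|+R)^2-2\log|G(z)| .
\end{equation}
Taking $R=1$, we see that the meromorphic function $\eta$ grows at most logarithmically near the zeros of $G$. So it has no poles. Now average Eq.~(\ref{BC}) over the sphere $|z|=R$. The mean of the subharmonic function $\log|G|$ is finite and non-decreasing in $R$, so the mean of $|\eta|$ is $O(R)$. By the Cauchy estimates $\eta$ is affine.

\smallskip

{\bf(B)} In the sense of distributions, $\psi$ is annihilated by $L=w\cdot a-\eta(a^\dagger)$. Up to an additive constant, $L=Z_1+iZ_2$, where $Z_1,Z_2$ are real linear combinations of positions and momenta, not both zero. If they commuted, a metaplectic conjugation would turn $L$ into multiplication by a non-constant affine function, which is injective on $L^2$. So they do not commute, and a Gaussian conjugation turns $L$ into a nonzero multiple of $x_n\pm\partial/\partial x_n$. With the minus sign the kernel in $L^2$ is trivial. With the plus sign it is $L^2(\RE^{n-1})\otimes|0\>$.
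\end{proof}

\subsection{Complex analysis}

The following Liouville-type statement is proved by the penalisation method behind the Omori--Yau maximum principle \cite{Omori,Yau}. It requires no control on the geometry of the analytic set. For the basic facts on analytic sets used here and in Theorem~\ref{flow}, see \cite{Chirka}.

\begin{lemma}\label{rank}
Let $Y\subseteq\CO^n$ be the common zero set of $m$ entire functions. Let $u$ be a holomorphic map from a neighbourhood of $Y$ to $\CO^L$. If $u$ and its Jacobian matrix $du$ are bounded on $Y$, then $du$ has rank at most $m$ at every point of $Y$.
\end{lemma}

\begin{proof}
Suppose that a minor of size $m+1$ does not vanish at $z_0\in Y$. Discarding the other components of $u$ and freezing the other variables, we may assume that $n=L=m+1$ and $\det du(z_0)\ne0$. For $\varepsilon>0$ define
$$
\varphi(z)=\log|\det du(z)|^2+|u(z)|^2-\varepsilon|z-z_0|^2 .
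$$
On the closed set $Y$ this function is upper semicontinuous and tends to $-\infty$ at infinity. It therefore attains its maximum over $Y$ at some point $z_\varepsilon$.

Since $\varphi(z_\varepsilon)\ge\varphi(z_0)$ and $u$ is bounded on $Y$, the numbers $|\det du(z_\varepsilon)|$ have a positive lower bound independent of $\varepsilon$. As $du$ is bounded on $Y$, we obtain $|du(z_\varepsilon)\xi|\ge c|\xi|$ for all $\xi$, with $c$ independent of $\varepsilon$. The Levi form of $\varphi$ at $z_\varepsilon$ is $|du(z_\varepsilon)\xi|^2-\varepsilon|\xi|^2$. Hence, for $\varepsilon<c^2$, the function $\varphi$ is strictly plurisubharmonic near $z_\varepsilon$.

The set $Y$ is defined by $m$ equations in $\CO^{m+1}$, so it has positive dimension at $z_\varepsilon$. It thus contains the image of a small non-constant holomorphic disc centred there. On this disc $\varphi$ is subharmonic and has an interior maximum, so it is constant. This contradicts strict plurisubharmonicity.
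\end{proof}

\begin{lemma}\label{commute}
Let $A,B$ be complex $r\times r$ matrices. If $e^{\ol TB}e^{TA}$ is bounded for $T\in\CO$, then $AB=BA$.
\end{lemma}

\begin{proof}
Let $P_\alpha$ and $Q_\beta$ be the spectral projectors of $A$ and $B$. Then
$$
e^{\ol TB}e^{TA}=\sum_{\alpha,\beta}e^{\ol T\beta+T\alpha}\,R_{\alpha\beta}(T),\qquad
R_{\alpha\beta}(T)=Q_\beta\,e^{\ol T(B-\beta)}e^{T(A-\alpha)}P_\alpha .
$$
The $R_{\alpha\beta}$ are polynomials in $T,\ol T$, and the exponents are distinct. Each term of an exponential polynomial is a finite linear combination of translates of the whole sum, so each term is bounded. Thus $R_{\alpha\beta}$ is constant, and it vanishes unless $\beta=-\ol\alpha$.

The linear terms give $Q_\beta(B-\beta)P_\alpha=0=Q_\beta(A-\alpha)P_\alpha$. Summing the first identity over $\alpha$ and the second over $\beta$ shows that $B$ and $A$ are diagonalisable. The constant terms give $P_\alpha=Q_{-\ol\alpha}P_\alpha=Q_{-\ol\alpha}$. So $A$ and $B$ have the same spectral projectors, and they commute.
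\end{proof}

\section{Geometry}

\subsection{A differential equation for the Bargmann function}

In this subsection and the next, $\rho$ is a WPS of rank $r$ on $n$ modes, with Bargmann function $F$. Since $F(0)\neq0$, we can choose points $b_1=0,b_2,\dots,b_r\in\CO^n$ such that the vectors $F(b_i)$ form a basis of $\CO^r$. Define the $r\times r$ matrix
$$
M(z)=\big[\,F(z+b_1)\ \cdots\ F(z+b_r)\,\big].
$$
It is entire, it is never the zero matrix, and $M(0)$ is invertible.

The $(i,j)$ entry of $M(z-y)^\dagger M(z+v+y)$ is $\<F(z+b_i-y)|F(z+v+b_j+y)\>$. The midpoint of these two arguments does not depend on $y$. We apply Lemma~\ref{coherence}-B to them, and then Lemma~\ref{coherence}-C to the points $z+b_i$ and $z+v+b_j$. This gives the key inequality
\begin{equation}\label{key}
\|M(z-y)^\dagger M(z+v+y)\|\le C\,\|M(z)\|\,\|M(z+v)\|,\qquad z\in\CO^n,\quad |v|,|y|\le1 .
\end{equation}

For $v\in\CO^n$, let $\Theta_v(z)$ be the traceless part of $M(z)^{-1}\partial_vM(z)$. It is linear in $v$, and holomorphic in $z$ on the connected open set $\{\det M\ne0\}$.

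\begin{lemma}\label{few}
For every $v\in\CO^n$, the subspace $\{w\in\CO^n:\partial_w\Theta_v\equiv0\}$ has codimension at most $2(r^2-1)$.
\end{lemma}

\begin{proof}
Put $m=2(r^2-1)$. We first treat a finite-difference version of $\Theta_v$. Let
$$
\Gamma_v(z)=M(z)^{-1}M(z+v),\qquad N_v(z)=\frac{r\,\Gamma_v(z)}{\tr\Gamma_v(z)}-I,
$$
where $|v|\le1$ is small enough that $\tr\Gamma_v(0)\ne0$. Consider the set
$$
Y=\big\{z\in\CO^n:\ M(z)\in\CO\,M(0),\ \ M(z+v)\in\CO\,M(v)\big\}.
$$
It contains $0$ and is the common zero set of $m$ entire functions. We claim that each derivative of $N_v$ is bounded on $Y$.

Let $z\in Y$, so that $M(z)=\lambda M(0)$ and $M(z+v)=\nu M(v)$ with $\lambda,\nu\ne0$. Put
$$
X(y)=M(z+y)/\lambda,\qquad Z(y)=M(z+v+y)/\nu .
$$
All bounds and radii in the rest of this paragraph are independent of $z\in Y$. By Eq.~(\ref{key}), the matrices $X(-y)^\dagger X(y)$ and $X(-y)^\dagger Z(y)$ are bounded for $|y|\le1$. The determinant of the first one has the same modulus as
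$$
\det X(-y)\,\det X(y).
$$
The latter function is \emph{holomorphic} in $y$, is bounded on the unit ball, and equals $(\det M(0))^2$ at $y=0$. By the Cauchy estimates it is bounded away from zero on a ball $|y|\le\delta$. By Cramer's rule, $X(-y)^\dagger X(y)$ has a bounded inverse on this ball. Consequently
$$
X(y)^{-1}Z(y)=\big(X(-y)^\dagger X(y)\big)^{-1}\big(X(-y)^\dagger Z(y)\big)
$$
is a bounded holomorphic function on $|y|\le\delta$. It equals $\Gamma_v(0)$ at $y=0$, so its trace is bounded away from zero on a smaller ball. It is also a scalar multiple of $\Gamma_v(z+y)$. Hence $y\mapsto N_v(z+y)$ is holomorphic and bounded on the smaller ball. The claim follows from the Cauchy estimates.

Apply Lemma~\ref{rank} to the map $u_k$ formed by all derivatives of $N_v$ of order at most $k$. The kernels of $du_k(0)$ decrease with $k$ and have codimension at most $m$, so the same bound holds for their intersection. For $w$ in the intersection, the Taylor series of $\partial_wN_v$ at $0$ vanishes. Thus the linear map $w\mapsto\partial_wN_v$ has rank at most $m$.

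Finally, for arbitrary $v$, we have $N_{\varepsilon v}/\varepsilon\to\Theta_v$ uniformly on a fixed ball around $0$ as $\varepsilon\to0$. A limit of linear maps of rank at most $m$ has rank at most $m$, which concludes the proof.
\end{proof}

\begin{theorem}\label{flow}
Assume that $n>3(r^2-1)$. Then there is $w\neq0$ such that
\begin{equation}\label{w}
\partial_w\Theta_w\equiv0,\qquad\Theta_w(0)=0 .
\end{equation}
Moreover, let $A=M\Theta_wM^{-1}$. Whenever $\det M(z)\ne0$,
\begin{equation}\label{exp}
M(z+Tw)=\lambda(z,T)\,e^{TA(z)}M(z),\qquad T\in\CO,
\end{equation}
where $\lambda(z,\cdot)$ is a scalar entire function without zeros, and $\lambda(z,0)=1$.
\end{theorem}

\begin{proof}
The bilinear map $(v,w)\mapsto\partial_w\Theta_v$ takes values in a finite-dimensional space of functions. Over the Zariski-open set of those $v$ for which $w\mapsto\partial_w\Theta_v$ has the largest rank, the kernels form a vector bundle. The closure $\Sigma\subseteq\CO^n\times\CO^n$ of its total space is an irreducible variety containing the origin, on which $\partial_w\Theta_v\equiv0$. By Lemma~\ref{few},
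$$
\dim\Sigma\ge2n-2(r^2-1).
$$
The conditions $v=w$ and $\Theta_w(0)=0$ define a linear subspace of codimension at most $n+r^2-1$. Its intersection with $\Sigma$ contains the origin, and so has dimension at least $n-3(r^2-1)\ge1$. Any nonzero point of the intersection gives Eq.~(\ref{w}).

Let $\det M(z)\ne0$, and put $K(T)=M(z)^{-1}M(z+Tw)\,e^{-T\Theta_w(z)}$. For small $T$ we have $\Theta_w(z+Tw)=\Theta_w(z)$, and therefore
$$
K'(T)=\tfrac1r\tr\big(M^{-1}\partial_wM\big)(z+Tw)\;K(T),\qquad K(0)=I .
$$
So $K(T)=\lambda(z,T)I$ is a scalar matrix for small $T$, and hence for all $T$, since $K$ is entire. This is Eq.~(\ref{exp}). The function $\lambda(z,\cdot)$ has no zeros because $M$ is never the zero matrix.
\end{proof}

\subsection{Wigner-positive states of finite rank}

We now show that positivity forces the matrices $A(z)$ to be diagonal in a fixed orthonormal basis.

\begin{theorem}\label{split}
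Assume that $n>3(r^2-1)$. Then $\rho$ is a convex combination of $(n-1)$-compressible WPS whose ranks add up to $r$.
\end{theorem}

\begin{proof}
Let $w$, $A$ and $\lambda$ be as in Theorem~\ref{flow}.

\smallskip

\emph{Step 1: diagonalisation.} Since $A(0)=0$, we have $M(Tw)=\lambda(0,T)M(0)$. Fix a small $y$, so that $M(\pm y)$ are invertible. We use Eq.~(\ref{key}) with $z=Tw$ and $v=0$, and substitute Eq.~(\ref{exp}). This gives
$$
\left|\frac{\lambda(y,T)\,\lambda(-y,T)}{\lambda(0,T)^2}\right|\ \big\|e^{\ol TA(-y)^\dagger}e^{TA(y)}\big\|\le C,\qquad T\in\CO .
$$
As $A$ is traceless, the matrix here has determinant one, and so has norm at least one. The quotient is thus a bounded entire function of $T$, and is identically $1$. So the matrix is bounded, and Lemma~\ref{commute} shows that $A(y)$ commutes with $A(-y)^\dagger$.

The commutator $[A(y),A(y')^\dagger]$ is holomorphic in $y$ and antiholomorphic in $y'$, and it vanishes for $y'=-y$. Therefore it vanishes for all small $y,y'$. In particular every $A(y)$ is normal. A normal matrix is a polynomial in its adjoint, so the matrices $A(y)$ also commute with each other. Replacing $F$ by $VF$ for a suitable unitary $V$, we may assume that near the origin
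$$
A(z)={\rm diag}\big(\ell_1(z),\dots,\ell_r(z)\big).
$$

\emph{Step 2: the vacuum modes.} Since $b_1=0$, the first column of Eq.~(\ref{exp}) reads
$$
F_i(z+Tw)=\lambda(z,T)\,e^{T\ell_i(z)}F_i(z)
$$
for small $z$ and all $T$. Each $F_i$ is a nonzero entire function, so Lemma~\ref{direction}-A applies. We get $\partial_wF_i=\eta_iF_i$ with $\eta_i$ affine, and near the origin $\eta_i=\partial_T\lambda(\cdot,0)+\ell_i$.

Let $\eta$ be the mean of the $\eta_i$. As $\sum_i\ell_i=0$, we have $\ell_i=\eta_i-\eta$, so $\ell_i$ is affine. By Eq.~(\ref{w}), $A(Tw)=0$ for small $T$. Hence
$$
\eta_i(z)=\eta(z)+c_i\cdot z,\qquad c_i\in\CO^n,\quad c_i\cdot w=0 .
$$
Partition $\{1,\dots,r\}$ into classes $I_1,\dots,I_s$ according to the value of $c_i$, and put
$$
\tau_j=\sum_{i\in I_j}|\psi_i\>\<\psi_i| .
$$
Then $\rho=\sum_j\tau_j$, and $\tau_j$ has rank $|I_j|$. By Lemma~\ref{direction}-B, the state $\tau_j/\tr\tau_j$ is $(n-1)$-compressible.

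\smallskip

\emph{Step 3: positivity of the pieces.} Let $T>0$. Integrating $\partial_wF_i=\eta_iF_i$ and using $c_i\cdot w=0$, we obtain
$$
e^{Tc_i\cdot z}F_i(z)=e^{q_T(z)}F_i(z+Tw),
$$
where $q_T$ is an affine function that does not depend on $i$. Therefore
$$
\sum_ie^{2T\re(c_i\cdot z)}|F_i(z)|^2e^{|z|^2}=e^{2\re q_T(z)}\,|F(z+Tw)|^2e^{|z|^2}.
$$
By Eq.~(\ref{Laplace}), the left-hand side is the Laplace transform of $\sum_i\mu_i(\zeta-Tc_i)$. The right-hand side is the product of $|F(z+Tw)|^2e^{|z+Tw|^2}$ and the exponential of a real affine function. It is thus the Laplace transform of a positive multiple of a translate of $e^{2T\re(w\cdot\zeta)}\mu(\zeta)\ge0$. All these densities are continuous and have Gaussian decay. By uniqueness of the Laplace transform,
$$
\sum_i\mu_i(\zeta-Tc_i)\ge0\qquad\text{for all }\zeta\in\CO^n,\ T>0 .
$$
Fix $j$ and $k\in I_j$, replace $\zeta$ by $\zeta+Tc_k$, and let $T\to\infty$. Each $\mu_i$ vanishes at infinity, so we are left with $\sum_{i\in I_j}\mu_i(\zeta)\ge0$. This says that $W\tau_j\ge0$.
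\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A mixture of WPS is a WPS. For the converse we use induction on $n\ge0$, for all ranks at once. If $n\le3(r^2-1)$ we take $s=1$ and $\rho_1=\rho$. Otherwise, Theorem~\ref{split} writes $\rho$ as a mixture of states $U_j(\sigma_j\otimes|0\>\<0|)U_j^\dagger$. Here the $\sigma_j$ are WPS on $n-1$ modes whose ranks add up to $r$, and we apply the induction hypothesis to each of them.
\end{proof}

The \emph{symplectic rank} of a state is the least $k$ such that the state is a mixture of $k$-compressible pure states \cite{Mele}.

\begin{corollary}\label{extreme}
Let $k=\min\{n,3(r^2-1)\}$.
\begin{enumerate}
\item[{\bf(A)}] The extreme WPS of rank $r$ on $n$ modes are exactly the states
$$
U\big(\sigma\otimes|0\>\<0|^{\otimes(n-k)}\big)U^\dagger,
$$
where $U$ is a Gaussian unitary and $\sigma$ is an extreme WPS of rank $r$ on $k$ modes.
\smallskip
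\item[{\bf(B)}] Every WPS of rank $r$ has symplectic rank at most $k$.
\smallskip
\item[{\bf(C)}] If $\dim\H=r$ and $\H$ contains no $k$-compressible pure state, then $\D_+(\H)=\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
An extreme WPS coincides with each of its components in Theorem~\ref{main}, so it is $k$-compressible. For fixed $U$, the map $\sigma\mapsto U(\sigma\otimes|0\>\<0|^{\otimes(n-k)})U^\dagger$ is an affine bijection from the $k$-mode WPS onto a face of $\D_+$. This proves (A). Every pure state in the range of a $k$-compressible state is $k$-compressible, so (B) and (C) also follow from Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{converse}
If a state is $(n-1)$-compressible, then its range is annihilated by an operator $Ua_nU^\dagger$. The Bargmann functions of the vectors in its range then satisfy a common equation $\partial_wG=\eta G$ with $\eta$ affine, and $w\ne0$ because multiplication by a nonzero $\eta$ is injective.

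This shows that the mixture in Theorem~\ref{main} cannot be avoided. A proper mixture of the vacuum with a vacuum squeezed in every mode is a WPS of rank two. Its range corresponds to the span of $1$ and $e^{q}$, where $q$ is a non-degenerate quadratic form, so it is not even $(n-1)$-compressible.
\end{remark}

\subsection{Wigner-positive states with finite Fock support}

A state has finite Fock support if its range lies in the span of finitely many Fock states. This is the multimode version of the finite-dimensional setting of \cite{Cerf}. Here we obtain the optimal bound.

\begin{theorem}\label{Fock}
\begin{enumerate}
\item[{\bf(A)}] Every WPS of rank $r$ with finite Fock support is $(r-1)$-compressible, by a passive Gaussian unitary.
\smallskip
\item[{\bf(B)}] For every $r\ge2$ there is an extreme WPS of rank $r$ with finite Fock support that is not $(r-2)$-compressible.
\end{enumerate}
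\end{theorem}

\begin{proof}
{\bf(A)} The Bargmann function $F$ is a polynomial map, of degree $d$ say. The polynomial maps $G:\CO^n\to\CO^r$ of degree at most $d$ that satisfy the inequality of Lemma~\ref{coherence}-C form a closed cone, invariant under translations of the variable. If such a $G$ vanishes at $0$, the inequality shows that $G\equiv0$. By compactness of the unit sphere, the coefficients of every $G$ in the cone are bounded by $C|G(0)|$. Applying this to the translates of $F$, we get
$$
|\partial^\alpha F(z)|\le C\,|F(z)|\qquad\text{for all }z\text{ and }\alpha .
$$

After a unitary change of basis in $\CO^r$, we may assume that the set $Y=\{F_2=\dots=F_r=0\}$ contains $0$. On $Y$ we have $|F_1|=|F|\ne0$. So the map $u=(\partial^\alpha F/F_1)_{|\alpha|\le d}$ and its Jacobian matrix are bounded on $Y$. By Lemma~\ref{rank}, the kernel of $du(0)$ has codimension at most $r-1$.

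For $w$ in this kernel, $\partial^\alpha\partial_wF(0)=\lambda\,\partial^\alpha F(0)$ for all $|\alpha|\le d$, where $\lambda=\partial_wF_1(0)/F_1(0)$. Thus $\partial_wF=\lambda F$, and comparing degrees gives $\lambda=0$. After a unitary change of the variable $z$, which is implemented by a passive Gaussian unitary, $F$ therefore depends on at most $r-1$ coordinates. The other modes are in the vacuum.

\smallskip

{\bf(B)} Take $n=r-1$. Let $|2_j\>$ be the state with two photons in mode $j$ and none elsewhere, and let $\Pi$ be the projector onto the span of these $n$ states. Put $\H=\CO|0\>\oplus{\rm Ran}\,\Pi$ and $\phi=n^{-1/2}\sum_j|2_j\>$, and define
$$
f(\sigma)=\<\phi|\sigma\phi\>-\big(1-\tfrac1n\big)\tr(\Pi\sigma).
$$
Choose a state $\tau=\sum_{i,j}B_{ij}|2_i\>\<2_j|$, with $B$ positive definite, so close to $|\phi\>\<\phi|$ that $f(\tau)>0$. The quotient of $W\tau$ by the Wigner function of the vacuum is a polynomial of degree four, with leading part
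$$
\tfrac12\sum_{i,j}B_{ij}\,\ol\zeta_i^{\,2}\zeta_j^2\ge c|\zeta|^4 .
$$
It is thus bounded below, and $(1-\varepsilon)|0\>\<0|+\varepsilon\tau$ is a WPS for small $\varepsilon>0$. So the linear functional $f$ has a positive maximum on the compact convex set $\D_+(\H)$. The maximum is attained at an extreme point $\sigma$ of this face of $\D_+$.

Suppose that $\sigma$ is $(n-1)$-compressible. By Remark~\ref{converse}, the Bargmann functions $G=c_0+\sum_jc_jz_j^2$ of the vectors in its range satisfy a common equation $\partial_wG=\eta G$ with $w\neq0$. Comparing degrees gives $\eta=0$. If $w_j\ne0$, it follows that the range of $\sigma$ is orthogonal to $|2_j\>$. The Cauchy--Schwarz inequality then gives $f(\sigma)\le0$, a contradiction.

Hence $\sigma$ is not $(r-2)$-compressible. By (A) its rank is at least $r$, and since $\dim\H=r$ it equals $r$.
\end{proof}

\section{Decay}

We now turn to Problem~\ref{prob:decay}. The results of this section are of interest already for one mode.

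\subsection{Exponential decay}

\begin{theorem}\label{decay}
For every WPS $\rho$ of finite rank there is $a>0$ such that
$$
\int_{\RE^{2n}}e^{a(|x|+|p|)}\,W\rho(x,p)\,dx\,dp<\infty .
$$
In particular, $\rho$ has finite energy.
\end{theorem}

\begin{proof}
Consider the Husimi function $Q(z)=|F(z)|^2e^{-|z|^2}$. It tends to zero at infinity, since coherent states tend weakly to zero. Lemma~\ref{coherence}-B can be written
$$
|\<F(z')|F(z)\>|\,e^{-(|z|^2+|z'|^2)/2}\le Q\big(\tfrac{z+z'}2\big).
$$
Take $z'=b_1,\dots,b_r$. Since the vectors $F(b_i)$ span $\CO^r$, we get
$$
Q(z)\le C_0\max_iQ\big(\tfrac{z+b_i}2\big)^2 .
$$
Let $b=\max_i|b_i|$ and $q(R)=C_0\sup\{Q(z):|z|\ge R-b\}$. The last inequality implies $q(2R)\le q(R)^2$. Choose $R_0>0$ with $q(R_0)\le1/e$. Then $q(2^kR_0)\le\exp(-2^k)$ for all $k\ge0$, and so $Q(z)\le Ce^{-c|z|}$.

By Eq.~(\ref{Laplace}), $Q(z)=\int e^{-|\zeta-2\ol z|^2/2}\,W\rho\,d\zeta$. As $W\rho\ge0$, its integral over the ball $|\zeta-2\ol z|\le1$ is at most $Ce^{-c|z|}$. Summing over a covering of phase space by such balls, centred on a grid, gives the result.
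\end{proof}

Both hypotheses are needed. A pure state can decay arbitrarily slowly, and so can a mixture of infinitely many coherent states.

\subsection{A state with exponential tails}

One might expect that a WPS of finite rank always has Gaussian decay, as pure WPS do. This is false.

\begin{theorem}\label{slow}
There are a one-mode WPS $\rho$ of rank at most three and constants $c,x_0>0$ such that
$$
W\rho(x,p)\ge c\,e^{-2x-p^2}\qquad\text{for all }x\ge x_0,\ p\in\RE .
$$
\end{theorem}

We construct $\rho$ by giving a non-Gaussian envelope to the maximally mixed state of a Gottesman--Kitaev--Preskill qubit \cite{GKP,Garcia}. Let $\chi:\RE\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $x>0$ put
$$
g(x)=\chi(x)\exp\big(-x+x^{4/5}\big),\qquad E(x)=\exp\big(-2x+2x^{4/5}\big),
$$
and let $g=0$ for $x\le0$. Then $g$ is a Schwartz function, and $Wg(x,p)=0$ for $x\le0$. We first show that the negative part of $Wg$ is much smaller than its values near the axis $p=0$.

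\begin{lemma}\label{envelope}
There are $c,C>0$ such that:
\begin{enumerate}
\item[{\bf(A)}] $Wg(x,p)\ge-C\,E(x)\,e^{-cx^{4/5}}(1+p^2)^{-1}$ for all $x>0$ and $p\in\RE$.
\smallskip
\item[{\bf(B)}] $Wg(x,p)\ge E(x)\,e^{-Cx^{3/5}}$ for all sufficiently large $x$ and $|p|\le2x^{-3/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=x^{4/5}$, $\theta=2x^{1/5}|p|$ and $h(u)=2-(1+u)^{4/5}-(1-u)^{4/5}$. Then
$$
Wg(x,p)=\frac x\pi\,E(x)\,J,\qquad J=\int_{-1}^1\chi(x+xu)\,\chi(x-xu)\,e^{-N(h(u)-i\theta u)}\,du .
$$
We estimate $J$ by the saddle-point method. The function $h$ is holomorphic in the unit disc, even, real on both axes and increasing on $[0,1]$. It satisfies $h(0)=0$ and $h''(0)=2\kappa$, with $\kappa=4/25$.

Choose $0<u_0<\frac12$ such that $|h''-2\kappa|\le\kappa$ on the square $|\re u|,|{\rm Im}\,u|\le u_0$. Then choose $0<t_0\le u_0$ such that $\re h(\pm u_0+it)\ge h(u_0)/2$ for $0\le t\le t_0$. For $x\ge2$ the cut-offs equal $1$ on $[-u_0,u_0]$. Moving this segment to height $t\in[0,t_0]$ gives, uniformly in $\theta\ge0$ and $t$,
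\begin{equation}\label{shift}
J=e^{-N(h(it)+\theta t)}\int_{-u_0}^{u_0}e^{-N(h(it+v)-h(it)-i\theta v)}\,dv+O\big(e^{-Nh(u_0)/2}\big).
\end{equation}
Let $\vartheta(t)=-ih'(it)$ and $\Phi(t)=h(it)+t\vartheta(t)$. These real functions vanish at $0$, and satisfy $\vartheta'(t)=h''(it)\ge\kappa$ and $\Phi'(t)=t\vartheta'(t)$. Hence $\Phi(t_0)>0$ and $\Phi(t)\le t\vartheta(t)\le\vartheta(t)^2/\kappa$. By Taylor's formula,
\begin{equation}\label{Taylor}
h(it+v)-h(it)-i\vartheta(t)v=v^2\int_0^1(1-s)\,h''(it+sv)\,ds ,
\end{equation}
and the real part of this expression is at least $\kappa v^2/2$.

If $\theta\ge\vartheta(t_0)$, we take $t=t_0$ in Eq.~(\ref{shift}) and find $|J|\le Ce^{-cN}$. If $\theta\le\vartheta(t_0)$, we choose $t$ with $\vartheta(t)=\theta$. Rescale $v$ by $N^{-1/2}$. By Eq.~(\ref{Taylor}) and dominated convergence, the integral in Eq.~(\ref{shift}) equals $N^{-1/2}\big(\sqrt{2\pi/h''(it)}+o(1)\big)$ as $N\to\infty$, uniformly in $t$. Taking real parts, we obtain for large $x$
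\begin{equation}\label{lower}
J\ge cN^{-1/2}e^{-N\theta^2/\kappa}-Ce^{-cN}.
\end{equation}

In the range of (B) we have $\theta\le4x^{-1/10}$ and $N\theta^2\le16x^{3/5}$, so (B) follows from Eq.~(\ref{lower}).

In both cases above, the negative part of $Wg$ is at most $CxE(x)e^{-cN}$ for large $x$. On the other hand, $|g^{(k)}(x)|\le C_k\exp(-x+x^{4/5})$ for $x>0$. Four integrations by parts, together with the concavity of $x^{4/5}$, give
$$
|Wg(x,p)|\le C\,x\,E(x)\,(1+p^2)^{-2},\qquad x>0 .
$$
This proves (A) for bounded $x$. For large $x$ we take the geometric mean of the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
Let $\gamma_0$ and $\gamma_1$ be the Dirac combs on the even and on the odd integers. We have
$$
\sum_{j=0,1}\gamma_j(x+y)\,\gamma_j(x-y)=\tfrac12\sum_{k,l\in\ZZ}\delta(x-k)\,\delta(y-l).
$$
By Poisson summation, $W\gamma_0+W\gamma_1$ is half the Dirac comb of the lattice $\ZZ\times\pi\ZZ$. Applying a metaplectic operator to $\gamma_0$ and $\gamma_1$, we can replace this lattice by any lattice $\Lambda$ of covolume $\pi$. We take for $\Lambda$ the appropriate multiple of
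$$
\big\{(k+l\sqrt2,\ k-l\sqrt2):k,l\in\ZZ\big\}.
$$
It is invariant under the matrix ${\rm diag}(3+2\sqrt2,\,3-2\sqrt2)$, of determinant one. A suitable power of this matrix maps any axis-parallel rectangle to one of bounded aspect ratio. So there is $L$ such that every axis-parallel rectangle of area at least $L$ meets $\Lambda$.

The integral operator $K$ with kernel $e^{-(x-y)^2/2}g(y)$ maps tempered distributions to Schwartz functions, since its kernel is a Schwartz function. The rules for the Wigner function of a product and of a convolution give
$$
W(K\gamma)(x,p)=2\sqrt\pi\,e^{-p^2}\iint e^{-(x-s)^2}\,Wg(s,p-t)\,W\gamma(s,t)\,ds\,dt
$$
for Schwartz functions $\gamma$. By approximation this also holds for tempered distributions. Hence the functions $\psi_j=K\gamma_j$ satisfy
$$
W\psi_0+W\psi_1=\sqrt\pi\,e^{-p^2}S(x,p),\qquad S(x,p)=\sum_{(s,t)\in\Lambda,\ s>0}e^{-(x-s)^2}\,Wg(s,p-t).
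$$

Let $x$ be large and let $p$ be arbitrary. We have $|s^{4/5}-x^{4/5}|\le1+|s-x|$, and each unit square contains a bounded number of points of $\Lambda$. So Lemma~\ref{envelope}-A shows that the negative terms of $S(x,p)$ add up to at least
$$
-C\,E(x)\,e^{-cx^{4/5}} .
$$
There is also a point $(s,t)\in\Lambda$ with $|s-x|\le Lx^{3/10}$ and $|t-p|\le x^{-3/10}\le2s^{-3/10}$. By Lemma~\ref{envelope}-B, its contribution is at least
$$
E(x)\,e^{-Cx^{3/5}} .
$$
This single term dominates all the negative ones. We conclude that there is $x_0>0$ such that $S(x,p)\ge e^{-2x}$ for all $x\ge x_0$ and all $p$.

For $x\le x_0$ and $s>0$ we have $e^{-(x-s)^2}\le e^{-x^2}e^{2x_0s-s^2}$. Since $Wg$ is a Schwartz function, this gives $S(x,p)\ge-Ce^{-x^2}$ for $x\le x_0$. The Wigner function of the vacuum is $e^{-x^2-p^2}/\pi$. Therefore, for $C_1$ large enough, the operator
$$
|\psi_0\>\<\psi_0|+|\psi_1\>\<\psi_1|+C_1|0\>\<0|
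$$
has a non-negative Wigner function. Its normalisation is the required state.
\end{proof}

The example shows that WPS of finite rank can be far from Gaussian on the modes that remain in Theorem~\ref{main}. We expect, however, that the number of these modes is the same as for finite Fock support.

\begin{conjecture}
Every extreme WPS of finite rank $r$ is $(r-1)$-compressible.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Werner} T.~Br\"ocker and R.~F.~Werner, Mixed states with positive Wigner functions, \emph{J. Math. Phys.} \textbf{36} (1995), 62--75.

\bibitem{Cerf} N.~J.~Cerf, U.~Chabaud, J.~Davis, N.~C.~Dias, J.~N.~Prata and Z.~Van Herstraeten, Characterising the sets of quantum states with non-negative Wigner function, arXiv:2512.14820.

\bibitem{Chirka} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

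\bibitem{Frigerio} M.~Frigerio, Z.~Van Herstraeten, H.~Herbi, J.~Davis, N.~C.~Dias, J.~N.~Prata, M.~Walschaers and U.~Chabaud, Unifying entanglement and nonclassicality via the Narcowich--Wigner spectrum, arXiv:2611.03544.

\bibitem{Garcia} L.~Garc\'ia-\'Alvarez, A.~Ferraro and G.~Ferrini, From the Bloch sphere to phase space representations with the Gottesman--Kitaev--Preskill encoding, arXiv:1911.12346.

\bibitem{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, Encoding a qubit in an oscillator, \emph{Phys. Rev. A} \textbf{64} (2001), 012310.

\bibitem{Bondia} J.~M.~Gracia-Bond\'ia and J.~C.~V\'arilly, Non-negative mixed states in Weyl--Wigner--Moyal theory, \emph{Phys. Lett. A} \textbf{128} (1988), 20--24.

\bibitem{Gross} D.~Gross, Hudson's theorem for finite-dimensional quantum systems, \emph{J. Math. Phys.} \textbf{47} (2006), 122107.

\bibitem{He} Z.~He, Wigner entropy below vacuum: physical counterexamples and stability limits, arXiv:2609.13312.

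\bibitem{Hudson} R.~L.~Hudson, When is the Wigner quasi-probability density non-negative?, \emph{Rep. Math. Phys.} \textbf{6} (1974), 249--252.

\bibitem{Mandilara} A.~Mandilara, E.~Karpov and N.~J.~Cerf, Extending Hudson's theorem to mixed quantum states, \emph{Phys. Rev. A} \textbf{79} (2009), 062302.

\bibitem{Mari} A.~Mari and J.~Eisert, Positive Wigner functions render classical simulation of quantum computation efficient, \emph{Phys. Rev. Lett.} \textbf{109} (2012), 230503.

\bibitem{Mele} F.~A.~Mele, S.~F.~E.~Oliviero, V.~Upreti and U.~Chabaud, The symplectic rank of non-Gaussian quantum states, arXiv:2504.19319.

\bibitem{Omori} H.~Omori, Isometric immersions of Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{19} (1967), 205--214.

\bibitem{Soto} F.~Soto and P.~Claverie, When is the Wigner function of multidimensional systems nonnegative?, \emph{J. Math. Phys.} \textbf{24} (1983), 97--100.

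\bibitem{Entropy} Z.~Van Herstraeten, N.~J.~Cerf and U.~Chabaud, Wigner-positive quantum states can have lower entropy than the vacuum, arXiv:2609.24670.

\bibitem{Extreme} Z.~Van Herstraeten, J.~Davis, N.~C.~Dias, J.~N.~Prata, N.~J.~Cerf and U.~Chabaud, Extreme non-negative Wigner functions, arXiv:2512.14831.

\bibitem{Yau} S.-T.~Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
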